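\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\begin{center}
{\Large Measure valued solutions of the Keller-Segel system\\[3pt] in three and higher dimensions.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This paper deals with the continuation beyond blow-up of the solutions of the Keller-Segel system in dimension $d\geq3$:
\begin{align}
&\partial_tu-\Delta u+\nabla\cdot(u\nabla v)=0\quad\text{in }\R^d\times(0,\infty),\label{KS1}\\
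&v=W*u,\qquad W(x)=\frac{1}{(d-2)\,\omega\,|x|^{d-2}},\label{KS2}\\
&u(x,0)=u_0(x).\label{KS3}
\end{align}
Here $\omega$ is the area of the unit sphere, and $u_0$ is a bounded nonnegative function with mass $M>0$ and finite second moment.

Solutions whose second moment is small compared with their mass blow up in finite time (cf. \cite{Bi}, \cite{CCE}). Several mechanisms are known: self-similar blow-up \cite{BCKSV}, \cite{GS}, imploding spherical shells \cite{HMV}, \cite{CGMN}, and, for $d=3$, concentration on circles \cite{HNS}, \cite{BDPM}.

For $d=2$ there is a general theory of continuation. Poupaud \cite{Po} and Dolbeault and Schmeiser \cite{DS} constructed global measure valued solutions. Luckhaus, Sugiyama and Vel\'azquez \cite{LSV} proved, for two other regularizations, that the limits consist of a smooth part and finitely many Dirac masses. The motion of such masses had been derived formally in \cite{V}. These existence results rest on the symmetrization argument of \cite{SeSu}, which gives
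\begin{equation}
\Big|\frac{d}{dt}\int\phi\,u\,dx\Big|\leq C\|D^2\phi\|_\infty\qquad(d=2).\label{Lip}
\end{equation}
If $d\geq3$ the symmetrized kernel has the size $|x-y|^{2-d}$, and this argument breaks down. The continuation results that we know of are restricted to radial solutions. Sire and Chavanis \cite{SC} described formally the growth of a Dirac mass after blow-up. Fl\"uchter \cite{Fl} has recently constructed minimal radial measure valued solutions in a ball and proved that Dirac masses can form and then grow. His proofs use the comparison principle for the accumulated mass, which is not available without radial symmetry.

We study the limit of the problems obtained by mollifying $W$ at a scale $\e\to0$, and we prove the following.

\begin{enumerate}
\item[(a)] \emph{Global continuation.} For every $d\geq3$ and every $u_0$, a subsequence converges to a curve of measures $\mu_t$, $0\leq t<\infty$, which extends the classical solution. It solves a weak form of (\ref{KS1}) in which the atoms do not diffuse. The equation contains a nonnegative defect measure carried by the singular set (Theorem \ref{Tweak}).

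\item[(b)] \emph{Dirac masses form and persist, without any symmetry.} The sum of the squares of the masses of the atoms is nondecreasing, up to a null set of times (Theorem \ref{Tmon}). If $I_0$ is the second moment of $u_0$, then for every $t\geq I_0/(2dM)$ the measure $\mu_t$ has an atom of mass at least $M-C_dI_0^{(d-2)/d}$ (Theorem \ref{Tdirac}).

\item[(c)] \emph{Axial symmetry.} If $d=3$ and $u_0$ is axially symmetric, then for a.e.\ $t$ the measure $\mu_t$ is the sum of a density, smooth away from the axis, and Dirac masses on the axis (Theorem \ref{Taxi}).

\item[(d)] \emph{Mass can travel a positive distance in zero time.} For $d=3$ and every $M>16\pi^2$ there are smooth data with compact support for which every limit is discontinuous in time (Theorem \ref{Tjump}). Moreover, given $\eta>0$, there are such data, with $M$ close to $16\pi^2$, for which every limit has a time $T_*>0$ with
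\[
\int\operatorname{dist}(x,\mathcal C)^2d\mu_t\leq\eta\quad\text{for }0\leq t<T_*,\qquad\int|x|^2d\mu_{T_*}\leq\eta ,
\]
where $\mathcal C$ is the unit circle (Theorem \ref{Tring}). Almost all of the mass thus jumps from the circle to its centre.
\end{enumerate}

By (d), no estimate like (\ref{Lip}) holds in three dimensions, not even with a modulus of continuity in place of the Lipschitz bound. It also follows that the defect measure in (a) cannot be omitted. We do not prove uniqueness of the limit, and without symmetry we do not exclude a nonatomic singular part of $\mu_t$.

The substitute for (\ref{Lip}) is a sign: the nonlinear term is the double divergence of a nonnegative stress, whose total size is paid for by the second moment. We write this stress as in \cite{IK}. The use of defect measures comes from \cite{Po}, and Lemma \ref{Latom} is a counterpart of the relation between defect and atoms found in \cite{LSV}. For (d) we bound the dissipation of the free energy from below in terms of the energy itself, with the sharp constant. This strategy is inspired by the treatment of Ginzburg-Landau vortices in \cite{SaSe}. Localized second moment identities, which we use to get these bounds, are a standard tool in the planar problem (see for instance \cite{CLW}).

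The paper is organized as follows. Section 2 introduces the regularization and Section 3 contains the mass change estimates. In Section 4 we pass to the limit, and in Section 5 we derive the limit equation. Section 6 is devoted to the Dirac masses. Section 7 contains the regularity theory for axially symmetric solutions. The lower bounds for the dissipation are obtained in Section 8, and they are used in Section 9 to prove that rings collapse instantaneously.

\section{A regularization of (\ref{KS1})-(\ref{KS3}).}

Fix a nonnegative, radially nonincreasing function $\zeta\in C_c^\infty(B_1)$ with integral one. Let $\zeta_\e=\e^{-d}\zeta(\cdot/\e)$ and $W_\e=W*\zeta_\e$. For small $\e>0$ we consider
\begin{equation}
\partial_tu^\e-\Delta u^\e+\nabla\cdot(u^\e\nabla v^\e)=0,\qquad v^\e=W_\e*u^\e,\qquad u^\e(\cdot,0)=u_0.\label{Reg}
\end{equation}
We often omit the superscript $\e$. By Newton's theorem,
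\[
\nabla W_\e(x)=-k_\e(x)\,x,\qquad k_\e(x)=k_0(x)\int_{B_{|x|}}\zeta_\e,\qquad k_0(x)=\frac1{\omega|x|^d}.
\]
Consequently $W_\e(0)=c\,\e^{2-d}$ for some $c>0$, and
\begin{gather}
W_\e=W,\ \ k_\e=k_0\ \ \text{if }|x|\geq\e,\qquad k_\e\geq\omega^{-1}\e^{-d}\ \ \text{if }|x|\leq\e,\label{k1}\\
0<k_\e\leq k_0,\qquad k_\e|x|^2\leq(d-2)W_\e,\qquad W_\e\leq\min\{W,W_\e(0)\}.\label{k2}
\end{gather}
The kernel $W_\e$ is smooth, with bounded derivatives. Hence (\ref{Reg}) has a unique global solution, which is smooth and positive for $t>0$, has mass $M$ and finite second moment, and inherits the symmetries of $u_0$. Define
\[
H=\int u\log u,\qquad E=\frac12\int uv,\qquad F_\e=H-E,\qquad\D=\int u\,|\nabla(v-\log u)|^2 .
\]
We use the standard identity (cf. \cite{BDP})
\begin{equation}
F_\e(u(t_2))+\int_{t_1}^{t_2}\D\,dt=F_\e(u(t_1)),\qquad0\leq t_1\leq t_2,\label{energy}
\end{equation}
and the fact that $\int_{\{u<1\}}u|\log u|$ is bounded in terms of the mass and the second moment. We write $F$ for the free energy with $W$ in place of $W_\e$, and $[0,T_{\max})$ for the maximal interval on which (\ref{KS1})-(\ref{KS3}) has a classical solution $u$ with values in $L^1\cap L^\infty$.

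\begin{lemma}\label{Lbasic}
We have $\|u^\e(t)\|_\infty\leq C\e^{-d(d-1)}$ for all $t\geq0$, with $C$ independent of $\e$. Moreover, $u^\e(t)\to u(t)$ in $L^1\cap L^\infty$, uniformly on compact subsets of $[0,T_{\max})$.
\end{lemma}

\begin{proof}
The drift is bounded by $b=CM\e^{1-d}$. Duhamel's formula on the interval $[(t-\tau)_+,t]$ gives
\[
\|u^\e(t)\|_\infty\leq\|u_0\|_\infty+CM\tau^{-d/2}+Cb\sqrt\tau\,\sup_{s\leq t}\|u^\e(s)\|_\infty .
\]
The first claim follows by taking $\tau=cb^{-2}$ with $c$ small.

Let $\|\cdot\|$ be the norm of $L^1\cap L^\infty$ and $w=u^\e-u$. We have $\|\nabla W_\e*w\|_\infty\leq C\|w\|$ and $\|\nabla W_\e-\nabla W\|_1\leq C\e$. As long as $\|w\|\leq1$, Duhamel's formula yields $\|w(t)\|\leq C\int_0^t(t-s)^{-1/2}(\|w(s)\|+\e)\,ds$. Gronwall's inequality gives the second claim.
\end{proof}

\section{Mass change estimates.}

For a finite nonnegative measure $\mu$ we write
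\[
\En(\mu)=\iint_{x\neq y}|x-y|^{2-d}\,d\mu(x)\,d\mu(y).
\]
For $\e\geq0$ we define a measure $S_\e[\mu]$, with values in the nonnegative symmetric matrices, by
\[
\int\Phi:dS_\e[\mu]=\frac12\iint_{x\neq y}k_\e(x-y)\int_0^1(x-y)\cdot\Phi\big(y+s(x-y)\big)(x-y)\,ds\,d\mu(x)\,d\mu(y).
\]
The total trace of $S_0[\mu]$ is $\En(\mu)/(2\omega)$. When this is finite, $S_0[\mu]$ has no atoms, because it is a superposition of uniform measures on segments. Finally, let $\Lambda^\e$ be the measure on $[0,\infty)$ with density
\[
\tr S_\e[u^\e(t)](\R^d)=\frac12\iint k_\e(x-y)|x-y|^2u^\e(x,t)u^\e(y,t)\,dx\,dy .
\]

\begin{lemma}\label{Lmass}
If $\phi\in C^2(\R^d)$ has bounded Hessian, then
\begin{equation}
\frac{d}{dt}\int\phi\,u^\e=\int\Delta\phi\,u^\e-\int D^2\phi:dS_\e[u^\e].\label{stress}
\end{equation}
In particular, for $s<t$ and $\bar x\in\R^d$,
\begin{gather}
\Big|\int\phi\,(u^\e(t)-u^\e(s))\Big|\leq\|D^2\phi\|_\infty\big(dM(t-s)+\Lambda^\e([s,t])\big),\label{change}\\
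\int|x-\bar x|^2u^\e(t)+2\Lambda^\e([s,t])=\int|x-\bar x|^2u^\e(s)+2dM(t-s).\label{virial}
\end{gather}
For every $T$, the integrals $\int_{|x|>\ell}|x|^2u^\e(t)$ tend to zero as $\ell\to\infty$, uniformly in $\e$ and $t\leq T$.
\end{lemma}

\begin{proof}
Symmetrization gives
\[
\int u\nabla v\cdot\nabla\phi=-\frac12\iint k_\e(x-y)\,(x-y)\cdot(\nabla\phi(x)-\nabla\phi(y))\,u(x)u(y),
\]
which is (\ref{stress}). Then (\ref{change}) and (\ref{virial}) are immediate.

Let $\phi$ be smooth and convex, with bounded Hessian, $\phi=0$ in $B_1$ and $\phi\geq|x|^2$ outside $B_2$. Put $\phi_\ell=\ell^2\phi(\cdot/\ell)$. Since $D^2\phi_\ell:S_\e\geq0$, we obtain $\frac d{dt}\int\phi_\ell u^\e\leq C\int_{|x|\geq\ell}u^\e$. By (\ref{virial}) the right-hand side is $O(\ell^{-2})$ for $t\leq T$. This proves the last statement.
\end{proof}

\section{The limit $\e\to0$: measure valued solutions.}

Convergence of finite measures against bounded continuous functions will be called narrow, and convergence against continuous functions with compact support will be called vague.

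\begin{proposition}\label{Plimit}
Every sequence $\e\to0$ has a subsequence with the following properties. The measures $\Lambda^\e$ and $S_\e[u^\e(t)]\,dt$ converge vaguely to measures $\Lambda$ on $[0,\infty)$ and $\mathcal S$ on $\R^d\times[0,\infty)$. Let $J$ be the at most countable set of atoms of $\Lambda$. There is a narrowly right continuous curve $(\mu_t)_{t\geq0}$ of nonnegative measures of mass $M$, with left limits, such that $u^\e(t)\to\mu_t$ narrowly for every $t\notin J$. For $0\leq s<t$, $\phi\in C_c^2(\R^d)$ and $\bar x\in\R^d$,
\begin{gather}
\Big|\int\phi\,d(\mu_t-\mu_s)\Big|\leq\|D^2\phi\|_\infty\big(dM(t-s)+\Lambda((s,t])\big),\label{change0}\\
\int|x-\bar x|^2d\mu_t+2\Lambda((s,t])=\int|x-\bar x|^2d\mu_s+2dM(t-s),\label{virial0}\\
\int_s^t\En(\mu_{t'})\,dt'\leq2\omega\,\Lambda((s,t]).\label{Ebound}
\end{gather}
The curve is discontinuous exactly at the times in $J$, and $\mu_t=u(\cdot,t)\,dx$ for $t<T_{\max}$.
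\end{proposition}

\begin{proof}
By (\ref{virial}), $\Lambda^\e([0,T])$ is bounded and the measures $u^\e(t)\,dx$, $t\leq T$, are tight. Choose the subsequence so that the two vague limits exist and $u^\e(t)$ converges for all rational $t$. By Lemma \ref{Lbasic}, $\Lambda^\e([0,t])\leq Ct$ for small $t$ and $\e$. Hence $0\notin J$.

If $t\notin J$, then (\ref{change}) with rational $s$ close to $t$ shows that $u^\e(t)$ converges to some $\mu_t$. Passing to the limit in (\ref{change}) and (\ref{virial}) gives (\ref{change0}) and (\ref{virial0}) for $s,t\notin J$. For (\ref{virial0}) we use the last statement of Lemma \ref{Lmass}. By (\ref{change0}) one-sided limits exist at every time. For $t\in J$ we define $\mu_t$ as the limit from the right, and both formulas extend to all $s<t$.

Inequality (\ref{Ebound}) follows from (\ref{k1}) and Fatou's lemma. The curve is continuous outside $J$ by (\ref{change0}), and its second moment jumps at each time in $J$ by (\ref{virial0}). The last claim is contained in Lemma \ref{Lbasic}.
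\end{proof}

\begin{definition}
A curve $(\mu_t)$ obtained as in Proposition \ref{Plimit} is called a measure valued solution with initial value $u_0$. A point of $\R^d\times(0,\infty)$ is regular if the corresponding subsequence $u^\e$ is uniformly bounded in a neighbourhood of it. Otherwise it is singular.
\end{definition}

Near a regular point $\nabla v^\e$ is uniformly bounded. By interior parabolic estimates, $u^\e$ converges there uniformly to a function $u$, which is smooth in $x$ and solves (\ref{KS1}) in the sense of distributions, with $v=W*\mu_t$.

We split $\mu_t=\mu_t^a+\mu_t^c$, where $\mu_t^a=\sum_j\alpha_j(t)\delta_{x_j(t)}$ is the atomic part. By (\ref{Ebound}), for a.e.\ $t$ the measure $\mu_t^c$ has finite Newtonian energy. It therefore vanishes on sets of zero capacity.

\section{Formulation of the limit problem.}

Passing to the limit in (\ref{stress}) we get, for $\psi\in C_c^\infty(\R^d\times[0,\infty))$,
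\begin{equation}
\int\psi(\cdot,0)\,u_0+\iint(\partial_t\psi+\Delta\psi)\,d\mu_t\,dt=\int D^2\psi:d\mathcal S.\label{weak0}
\end{equation}
Write $\mathcal S=\mathcal S_t\,dt+\mathcal S^s$, where $\mathcal S^s\geq0$ is carried by a null set of times. We first show that the stress cancels the diffusion of the atoms. The identity matrix is denoted by $\mathbb I$.

\begin{lemma}\label{Latom}
For a.e.\ $t$ and every $x$ we have $\mathcal S_t(\{x\})\geq\mu_t(\{x\})\,\mathbb I$.
\end{lemma}

\begin{proof}
By Lebesgue's differentiation theorem and the separability of $C_c(\R^d)$, almost every $t_0$ has the following two properties as $h\to0^+$:
\begin{equation}
\Lambda([t_0,t_0+h])=O(h),\qquad\frac1h\int_{\R^d\times[t_0,t_0+h]}\chi\,d\mathcal S\to\int\chi\,d\mathcal S_{t_0}\quad\text{for all }\chi\in C_c(\R^d).\label{Leb}
\end{equation}
Fix such a $t_0$ and an atom of $\mu_{t_0}$ of mass $\alpha$. We may assume that it lies at the origin. For $0\leq s\leq1$ let $\nu_s^h$ be the image of $\mu_{t_0+hs}$ under $x\mapsto x/\sqrt h$. Then $\nu_0^h\to\alpha\delta_0$ vaguely. By (\ref{change0}), (\ref{Ebound}) and (\ref{Leb}),
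\[
\Big|\int\phi\,d(\nu_s^h-\nu_0^h)\Big|\leq C\|D^2\phi\|_\infty,\qquad\int_0^1\En(\nu_s^h)\,ds\leq Ch^{(d-2)/2}.
\]
Along a sequence $h\to0$ we thus have $\En(\nu_s^h)\to0$ for a.e.\ $s$. For such $s$, any vague limit $\nu$ of $\nu_s^h$ is a multiple of a Dirac mass, and $|\int\phi\,d\nu-\alpha\phi(0)|\leq C\|D^2\phi\|_\infty$. Take $\phi=\chi(x/\ell)$ and $\phi=x_i\chi(x/\ell)$, where $\chi$ is a cutoff equal to one near the origin, and let $\ell\to\infty$. This gives $\nu=\alpha\delta_0$. Hence $\nu_s^h\to\alpha\delta_0$ for a.e.\ $s$.

Let $|e|=1$ and $\delta>0$. Put $\phi(x)=\frac12(e\cdot x)^2\chi_0(\ell^{-1}\log|x|)$, where $0\leq\chi_0\leq1$ is smooth, $\chi_0=1$ on $(-\infty,0]$ and $\chi_0=0$ on $[1,\infty)$. If $\ell$ is large, $D^2\phi\leq e\otimes e+\delta\,\mathbb I$. Choose $g\in C_c^\infty(0,1)$ with $0\leq g\leq1+\delta$ and $\int g=1$. Taking $\psi=g((t-t_0)/h)\,\phi(x/\sqrt h)$ in (\ref{weak0}) we obtain
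\[
\int_0^1\!\!\int(g'\phi+g\Delta\phi)\,d\nu_s^h\,ds=\frac1h\int g\Big(\frac{t-t_0}h\Big)(D^2\phi)\Big(\frac x{\sqrt h}\Big):d\mathcal S .
\]
The left-hand side tends to $\alpha$. The support of the integrand on the right shrinks to $x=0$. By (\ref{Leb}), the upper limit of the right-hand side is therefore at most $(1+\delta)(e\otimes e+\delta\,\mathbb I):\mathcal S_{t_0}(\{0\})$. Let $\delta\to0$.
\end{proof}

\begin{theorem}\label{Tweak}
Let $d\geq3$ and let $(\mu_t)$ be a measure valued solution. There is a Radon measure $\mathcal R$ on $\R^d\times[0,\infty)$, with values in the nonnegative symmetric matrices and vanishing on the set of regular points, such that for all $\psi\in C_c^\infty(\R^d\times[0,\infty))$
\begin{multline}
\int\psi(\cdot,0)\,u_0+\iint\partial_t\psi\,d\mu_t\,dt+\iint\Delta\psi\,d\mu_t^c\,dt\\
-\frac1{2\omega}\int\!\!\iint_{x\neq y}\frac{(x-y)\cdot(\nabla\psi(x,t)-\nabla\psi(y,t))}{|x-y|^d}\,d\mu_t(x)\,d\mu_t(y)\,dt=\int D^2\psi:d\mathcal R.\label{weak}
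\end{multline}
All the integrals converge absolutely.
\end{theorem}

\begin{proof}
In the definition of $S_\e$, separate the pairs with $|x-y|\leq\delta$ by a continuous cutoff. For $\e$ small the kernel acting on the remaining pairs is bounded, continuous and independent of $\e$, so their contribution passes to the limit. The contribution of the close pairs is nonnegative. Letting $\delta\to0$ we get $\mathcal S\geq S_0[\mu_t]\,dt$. Near a regular point the close pairs contribute $O(\delta^2)$, so equality holds there.

Since $S_0[\mu_t]$ has no atoms, Lemma \ref{Latom} gives $\mathcal S_t\geq S_0[\mu_t]+\mu_t^a\,\mathbb I$ for a.e.\ $t$. Hence
\[
\mathcal R=\mathcal S-(S_0[\mu_t]+\mu_t^a\,\mathbb I)\,dt
\]
is nonnegative, and it vanishes on the regular set. Now (\ref{weak}) is the same as (\ref{weak0}). Absolute convergence follows from (\ref{Ebound}).
\end{proof}

\section{Formation and persistence of Dirac masses.}

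Let
\[
\Sigma(t)=\sum_j\alpha_j(t)^2=(\mu_t\otimes\mu_t)(\{x=y\}).
\]
This quantity turns out to be the limit of the rescaled free energy.

\begin{theorem}\label{Tmon}
For every measure valued solution, $\Sigma$ coincides almost everywhere with a nondecreasing function.
\end{theorem}

\begin{proof}
Let $\chi_\delta$ be continuous, with $0\leq\chi_\delta\leq1$, $\chi_\delta=1$ in $B_\delta$ and $\chi_\delta=0$ outside $B_{2\delta}$. We claim that for $\e<\delta$
\[
\Big|\frac{W_\e(x)}{W_\e(0)}-\chi_\delta(x)\Big|\leq C\delta^{d-2}k_\e(x)|x|^2+C(\e/\delta)^{d-2}.
\]
If $|x|\leq\e$, the left-hand side is at most $C|x|^2/\e^2$, and we use the lower bound in (\ref{k1}). If $\e\leq|x|\leq2\delta$, it is at most one, while $k_\e|x|^2=\omega^{-1}|x|^{2-d}$. If $|x|\geq2\delta$, it equals $W(x)/W_\e(0)$. This proves the claim.

Integrating against $u^\e(x,t)u^\e(y,t)$ we obtain
\[
\limsup_{\e\to0}\int_0^T\Big|\frac{2E(u^\e(t))}{W_\e(0)}-\iint\chi_\delta(x-y)\,d\mu_t\,d\mu_t\Big|\,dt\leq C\delta^{d-2}\Lambda([0,T]).
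\]
Letting $\delta\to0$ shows that $2E/W_\e(0)\to\Sigma$ in $L^1(0,T)$. By Lemma \ref{Lbasic} and (\ref{virial}), $|H|\leq C\log(1/\e)$ on $[0,T]$, so $H/W_\e(0)\to0$. Thus $\Sigma$ is the limit in $L^1(0,T)$ of the functions $-2F_\e(u^\e(t))/W_\e(0)$. These are nondecreasing by (\ref{energy}).
\end{proof}

\begin{theorem}\label{Tdirac}
Let $(\mu_t)$ be a measure valued solution. Suppose that $\int|x-\bar x|^2d\mu_{t_0}\leq I_*$ for some $t_0\geq0$, $\bar x\in\R^d$ and $I_*>0$. Then for every $t>t_0$
\begin{equation}
\max_{x\in\R^d}\mu_t(\{x\})\geq M-2(d\omega\kappa)^{2/d}I_*^{(d-2)/d},\qquad\kappa=1+\frac{I_*}{2dM(t-t_0)}.\label{atom}
\end{equation}
\end{theorem}

\begin{proof}
Let $P=M^2-\Sigma$ and $P_*=2M(d\omega\kappa)^{2/d}I_*^{(d-2)/d}$. Define
\[
y(s)=I_*+2dM(s-t_0)-\frac1\omega\int_{t_0}^s\En(\mu_{s'})\,ds'.
\]
By (\ref{virial0}) and (\ref{Ebound}), $y(s)\geq\int|x-\bar x|^2d\mu_s\geq0$. Therefore $\iint|x-x'|^2d\mu_s\,d\mu_s\leq2My(s)$, and H\"older's inequality on $\{x\neq x'\}$ gives
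\[
P(s)\leq\En(\mu_s)^{2/d}\,(2My(s))^{(d-2)/d}.
\]

Let $t'>t$ and suppose that $P\geq P_*$ a.e.\ in $(t_0,t')$. Then
\[
y'\leq2dM\big(1-\kappa(I_*/y)^{(d-2)/2}\big)\quad\text{a.e.\ in }(t_0,t').
\]
It follows that $y\leq I_*$ and $y'\leq-2dM(\kappa-1)=-I_*/(t-t_0)$. Hence $y(t')<0$, which is impossible.

So $P<P_*$ on a subset of $(t_0,t')$ of positive measure. By Theorem \ref{Tmon}, and since $t'>t$ is arbitrary, $\Sigma(s)\geq M^2-P_*$ for a.e.\ $s>t$. The diagonal is closed and $\mu$ is right continuous, so the same inequality holds for $s=t$. Finally, $\Sigma(t)\leq M\max_x\mu_t(\{x\})$.
\end{proof}

\begin{remark}
Let $I_0$ be the second moment of $u_0$. If $M>2(d\omega)^{2/d}I_0^{(d-2)/d}$, then $\mu_t$ has an atom of mass bounded away from zero for all large $t$. This is the condition under which the classical second moment argument gives blow-up (cf. \cite{CCE}).
\end{remark}

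\section{Axially symmetric solutions.}

From now on $d=3$ and $u_0$ is invariant under rotations about the $x_3$ axis. We use cylindrical coordinates and write $X=(r,z)$, $Y=(r',z')$ for points of the half-plane $\{r>0\}$. Discs $B_s(X)$ are taken in this half-plane. To an axially symmetric density $u$ we associate
\[
w=2\pi ru,\qquad dm=w\,dr\,dz,\qquad a_X(s)=m(B_s(X)),\qquad a_c(r)=16\pi^2r.
\]
The number $a_c(r)$ is the mass of a circle of radius $r$ with the critical line density $8\pi$. We fix $\rho\in(0,1/20]$ and an upper bound $M_1$ for the mass. In this section constants depend only on $\rho$, $M_1$ and $\zeta$, and $\e\leq\rho/4$.

\subsection{The kernel in cylindrical coordinates.}

If $\theta$ is the angle between two points $x$ and $y$, and $s=|X-Y|$, then
\begin{equation}
|x-y|^2=s^2+2rr'(1-\cos\theta).\label{dist}
\end{equation}
We denote by $\langle\cdot\rangle$ the average over $\theta$, and we set, for $\e\geq0$ and $\e>0$ respectively,
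\[
A_\e(X,Y)=s^2\langle k_\e(x-y)\rangle,\qquad V(X)=\int r'\langle k_\e(x-y)(1-\cos\theta)\rangle\,dm(Y).
\]
The nonnegative function $V$ is the inward velocity caused by the curvature of the circles.

\begin{lemma}\label{Lkernel}
If $r\geq\rho$, then $A_\e=A_0$ for $s\geq\e$, and
\begin{gather}
0\leq A_\e\leq A_0\leq C,\qquad\Big|A_0-\frac4{a_c(r)}\Big|\leq Cs,\qquad\langle|\nabla W_\e(x-y)|\rangle\leq\frac Cs,\label{A}\\
v(X)=\frac4{a_c(r)}\int_\e^1a_X(s)\,\frac{ds}s+O(1),\label{pot}\\
v(X)-C\leq2rV(X)\leq v(X).\label{V}
\end{gather}
\end{lemma}

\begin{proof}
The comparisons between $A_\e$ and $A_0$ follow from (\ref{k1}), (\ref{k2}). We prove the remaining bounds in (\ref{A}), together with
\begin{equation}
\langle W_\e\rangle=\frac1{4\pi^2r}\log_+\frac1{\max\{s,\e\}}+O(1),\qquad0\leq\big\langle W_\e-k_\e|x-y|^2\big\rangle\leq C.\label{Wav}
\end{equation}
For $s\geq\rho/2$ all of them follow from $|x-y|\geq s$. Let $s<\rho/2$ and $q=\sqrt{rr'}$, so that $q\geq r/\sqrt2$ and $|q^{-1}-r^{-1}|\leq Cs$. The substitution $\xi=2q\sin(\theta/2)$ gives, for any function $\Psi$,
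\[
\langle\Psi(|x-y|)\rangle=\frac1{\pi q}\int_0^{2q}\Psi\big(\sqrt{s^2+\xi^2}\big)\Big(1-\frac{\xi^2}{4q^2}\Big)^{-1/2}d\xi .
\]
The interval $[q,2q]$ contributes at most $\sup_{[q,\infty)}|\Psi|$. On $[0,q]$ the last factor is $1+O(\xi^2/q^2)$. The bounds for $A_0$, $\langle|\nabla W_\e|\rangle$ and $\langle W_\e\rangle$ now follow from
\begin{gather*}
\int_0^q\frac{s^2\,d\xi}{(s^2+\xi^2)^{3/2}}=1+O\Big(\frac{s^2}{q^2}\Big),\qquad\int_0^q\frac{d\xi}{s^2+\xi^2}\leq\frac\pi{2s},\\
\int_\e^q\frac{d\xi}{(s^2+\xi^2)^{1/2}}=\log\frac q{\max\{s,\e\}}+O(1).
\end{gather*}
In the case of $\langle W_\e\rangle$, the interval $[0,\e]$ contributes $O(1)$ because $W_\e\leq C/\e$. The same observation gives the second part of (\ref{Wav}), since $W_\e-k_\e|x-y|^2$ is nonnegative and vanishes for $|x-y|\geq\e$.

Integrating (\ref{Wav}) against $m$ gives (\ref{pot}). By (\ref{dist}), $2rV=\int(\langle k_\e|x-y|^2\rangle-A_\e)\,dm$, and (\ref{V}) follows.
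\end{proof}

\subsection{Regularity where the mass is small.}

The next result is the analogue of the local regularity estimates in \cite{LSV}. We write $m_t$ for the measure associated with $u^\e(t)$.

\begin{lemma}\label{Lreg}
There is $m_0>0$ with the following property. Let $X_0=(r_0,z_0)$ with $2\rho\leq r_0\leq1/\rho$, and let $0<\sigma\leq\rho$. If $m_t(B_\sigma(X_0))\leq m_0$ for $t_1\leq t\leq t_2$, then
\[
u^\e\leq C\big(\sigma^{-2}+(t-t_1)^{-1}\big)\quad\text{in }B_{\sigma/2}(X_0)\times(t_1,t_2].
\]
If $u_0$ vanishes in $B_\sigma(X_0)$, negative values of $t_1$ are allowed, with $u^\e=0$ for $t<0$.
\end{lemma}

\begin{proof}
Let $\delta(X,t)=\min\{\sigma-|X-X_0|,\sqrt{t-t_1}\}$, and let $K$ be the supremum of $\delta^2u$ over $B_\sigma(X_0)\times(t_1,t_2]$. It is finite for fixed $\e$, and it suffices to show that $K\leq32$.

Suppose that $K>32$. Choose $(X_*,t_*)$ with $t_*>0$ at which $\delta^2u\geq K/2$, and put $\lambda=u(X_*,t_*)^{-1/2}$. Then $\delta(X_*,t_*)\geq4\lambda$. In $B_{2\lambda}(X_*)\times[t_*-\lambda^2,t_*]$ we have $\delta\geq\delta(X_*,t_*)/2$, and hence $u\leq8\lambda^{-2}$. By (\ref{A}),
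\[
|\nabla v|\leq C\int\frac{dm_t(Y)}{|X-Y|}\leq\frac C\lambda\quad\text{in }Q=B_\lambda(X_*)\times[t_*-\lambda^2,t_*].
\]
In the variables $(r,z)$, the function $w$ solves
\[
\partial_tw=\Delta_Xw-\nabla_X\cdot\big(w\,(\nabla v+e_r/r)\big),
\]
and the drift is bounded by $C/\lambda$ in $Q$. The local boundedness estimate for such equations (cf. \cite{AS}), in its $L^1$ form, gives
\[
2\pi\rho\lambda^{-2}\leq w(X_*,t_*)\leq C\lambda^{-4}\iint_Qw\leq Cm_0\lambda^{-2}.
\]
This is a contradiction if $m_0$ is small.
\end{proof}

\begin{theorem}\label{Taxi}
Let $d=3$, let $u_0$ be axially symmetric, and let $(\mu_t)$ be a measure valued solution. For a.e.\ $t>0$, all points $(x,t)$ with $x$ outside the axis are regular, and
\[
\mu_t=u(\cdot,t)\,dx+\sum_j\alpha_j(t)\,\delta_{(0,0,z_j(t))}.
\]
Here $u(\cdot,t)$ is integrable and smooth outside the axis, and the sum is at most countable.
\end{theorem}

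\begin{proof}
By (\ref{Ebound}) it suffices to consider times $t_0\notin J$ with $\En(\mu_{t_0})<\infty$. The measure $\mu_{t_0}$ is axially symmetric, and arclength on a circle has infinite energy. So $\mu_{t_0}$ gives no mass to the circle corresponding to any point $X_0$ of the half-plane.

Fix $X_0$ and choose $\rho$ accordingly. Choose $\sigma\leq\rho$ such that the solid torus corresponding to $B_{2\sigma}(X_0)$ has mass less than $m_0/2$. Since $\Lambda(\{t_0\})=0$, estimate (\ref{change}) provides $h>0$ such that $m_t(B_\sigma(X_0))\leq m_0$ for $|t-t_0|\leq h$ and all small $\e$. By Lemma \ref{Lreg}, $(X_0,t_0)$ is regular.

Finally, let $\nu$ be the restriction of $\mu_{t_0}^c$ to a unit segment of the axis, and let $|\nu|$ be its mass. Dividing the segment into equal parts and using the Cauchy-Schwarz inequality, we get $(\nu\otimes\nu)(\{|x-y|<s\})\geq\frac s2|\nu|^2$ for $s<1$. Hence $\En(\nu)\geq\frac12|\nu|^2\int_0^1ds/s$, which forces $\nu=0$.
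\end{proof}

\section{Lower bounds for the dissipation.}

The estimates of this section do not involve time. Given $K_1>0$, let $\mathcal A$ be the class of smooth, positive, bounded, axially symmetric densities $u$ with
\[
M=\int u\leq M_1,\qquad\int|x|^2u\leq K_1,\qquad u\leq K_1\ \text{ in }\{r\leq3\rho\}.
\]
Constants may now depend also on $K_1$, and $\e$ is small in terms of these parameters. For $u\in\mathcal A$ we put $v=W_\e*u$ and
\[
L=\log\frac1\e,\qquad G=-F_\e(u),\qquad N=1+\sqrt\D,\qquad\Omega=\{r\geq2\rho\}.
\]
Lower bounds for $\D$ are trivial when $\D=\infty$, so we assume $\D<\infty$ when proving them. The potential $v$ is bounded outside $\Omega$. Together with (\ref{pot}) and $H\geq-C$, this gives
\begin{equation}
E=\frac12\int_\Omega v\,dm+O(1),\qquad E\leq CL,\qquad G\leq CL.\label{EG}
\end{equation}

\subsection{Local second moment identities.}

We introduce
\[
f(X)=\int(A_0-A_\e)(X,Y)\,dm(Y),\qquad\tau_X(s)=\int_{|Y-X|\geq s}\frac s{|Y-X|}\,dm(Y).
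\]
The function $f$ measures the attraction lost by regularizing. By Lemma \ref{Lkernel}, $0\leq f(X)\leq Ca_X(\e)$ for $r\geq\rho$. The function $\tau_X$ is summable over the scales:
\begin{equation}
\int_0^\infty\tau_X(s)\frac{ds}s=M,\qquad\sum_{j\in\mathbb Z}\tau_X(2^j\e)\leq2M,\qquad a_X(4s)-a_X(s)\leq4\tau_X(s).\label{tau}
\end{equation}

\begin{lemma}\label{Lvir}
If $u\in\mathcal A$, then
\begin{equation}
E\leq CN,\qquad\int_\Omega\frac v{2r}\,dm\leq\sqrt{M\D}+C.\label{force}
\end{equation}
Moreover, for $X\in\Omega$ and $\e\leq s\leq\rho/4$,
\begin{equation}
\Big|\,4a_X(s)\Big(\frac{a_X(s)}{a_c(r)}-1\Big)-\int_{B_s(X)}f\,dm\,\Big|\leq C\big(\tau_X(s)+sN\big).\label{local}
\end{equation}
\end{lemma}

\begin{proof}
For axially symmetric $\phi$,
\begin{multline*}
(x-y)\cdot(\nabla\phi(x)-\nabla\phi(y))\\
=(X-Y)\cdot(\nabla\phi(X)-\nabla\phi(Y))+(1-\cos\theta)\big(r'\phi_r(X)+r\phi_r(Y)\big).
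\end{multline*}
Let $b=\nabla(v-\log u)$, so that $\D=\int|b|^2dm$. Integrating by parts and symmetrizing, we obtain
\begin{multline}
\int b\cdot\nabla\phi\,dm=\int\Big(\Delta_X\phi+\frac{\phi_r}r\Big)dm-\int\phi_rV\,dm\\
-\frac12\iint A_\e(Y,Y')\frac{(Y-Y')\cdot(\nabla\phi(Y)-\nabla\phi(Y'))}{|Y-Y'|^2}\,dm(Y)\,dm(Y').\label{ident}
\end{multline}

If $\phi$ is a convex function of $r$, the double integral is nonnegative. The choices $\phi_r=r$ and $\phi_r=\min\{r/\rho,1\}$ then give
\[
\int rV\,dm\leq C+\sqrt{K_1\D},\qquad\int_\Omega V\,dm\leq C+\sqrt{M\D}.
\]
With (\ref{V}) and (\ref{EG}), this proves (\ref{force}).

Next take $\phi(Y)=s^2\Phi((Y-X)/s)$, where $\Phi\in C_c^\infty(B_2)$ is fixed and $\Phi(Y)=|Y|^2/2$ in $B_1$. Write $a=a_X(s)$ and $\tau=\tau_X(s)$. We have $|\nabla\phi|\leq Cs$ and $|D^2\phi|\leq C$. By (\ref{V}) and (\ref{force}), the terms of (\ref{ident}) containing $b$, $\phi_r/r$ and $V$ are $O(sN)$. Moreover, $\int\Delta_X\phi\,dm=2a+O(\tau)$.

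The quotient in the double integral is bounded, and it vanishes unless one of the two points lies in $B_{2s}(X)$. If $|Y'-X|\geq4s$, it is at most $Cs/|Y'-X|$, and similarly for $Y$. So the pairs outside $B_s(X)\times B_s(X)$ contribute $O(\tau)$. For the other pairs the quotient equals one, and (\ref{A}) gives
\[
\iint_{B_s(X)\times B_s(X)}A_\e\,dm\,dm=\frac{4a^2}{a_c(r)}-\int_{B_s(X)}f\,dm+O(s+\tau).
\]
Here we used that $A_0-A_\e$ vanishes at distances larger than $\e\leq s$. Inserting these estimates in (\ref{ident}) gives (\ref{local}).
\end{proof}

\subsection{An entropy estimate.}

The next lemma says that only the mass in excess of $a_c$ can make the free energy very negative. It plays the role of the logarithmic Hardy-Littlewood-Sobolev inequality \cite{CL}.

\begin{lemma}\label{Lent}
If $u\in\mathcal A$ and $\e\leq s_0\leq1$, then
\begin{equation}
G\leq\int_\Omega\frac2{a_c(r)}\int_\e^{s_0}\big(a_X(s)-a_c(r)\big)_+\frac{ds}s\,dm(X)+C\log\frac{2+E}{s_0}.\label{ent}
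\end{equation}
In particular,
\begin{equation}
G\leq2ML\,\sup_{X\in\Omega}\Big(\frac{a_X(L^{-2})}{a_c(r)}-1\Big)_++C\log L.\label{ent2}
\end{equation}
\end{lemma}

\begin{proof}
For $X\in\Omega$ define
\[
h(X)=\frac2{a_c(r)}\int_\e^1\min\{a_X(s),a_c(r)\}\,\frac{ds}s .
\]
By (\ref{pot}) and (\ref{EG}), inequality (\ref{ent}) will follow from
\begin{equation}
\int_\Omega h\,dm\leq H+C\log(2+E),\label{h}
\end{equation}
since the scales $s_0\leq s\leq1$ contribute at most $C\log(1/s_0)$ to the excess.

Let $\mathcal Mw$ be the planar maximal function of $w$. From $a_X(s)\leq\pi s^2\mathcal Mw(X)$ we get $h\leq1+\log_+(\pi\mathcal Mw/a_c)$. By the weak $L^1$ estimate for $\mathcal M$, the set $\{h>j\}$ has area at most $Ce^{-j}$ for $j\geq2$. Therefore
\[
\int_{\{h>2\}}e^hh^{-2}\,dr\,dz\leq C.
\]
Apply the inequality $w\xi\leq w\log_+w+e^\xi$ with $\xi=h-2\log h$ on $\{h>2\}$. This gives
\[
\int_\Omega h\,dm\leq\int w\log_+w\,dr\,dz+2\int_\Omega\log(1+h)\,dm+C.
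\]
The first integral on the right is at most $H+C$, by the bound on the second moment. Since $h\leq v/2+C$, Jensen's inequality bounds the second one by $C\log(2+E)$. This proves (\ref{h}). For (\ref{ent2}), take $s_0=L^{-2}$ and use (\ref{EG}).
\end{proof}

\subsection{Dissipation in terms of the free energy.}

We need two bounds. The first one is exponential in $G$ until the scale $\e$ is reached.

\begin{proposition}\label{Pexp}
There are $c,K_2>0$ such that, if $u\in\mathcal A$ and $G\geq K_2$, then
\[
\sqrt\D\geq c\min\{e^{cG},L\}.
\]
\end{proposition}

\begin{proof}
It suffices to find $c_1>0$ such that $N\leq c_1L$ implies $G\leq C\log(2N)$.

Assume $N\leq c_1L$, and let $X\in\Omega$, $a=a_X(\sqrt\e)$. By (\ref{pot}), $v\geq aL/a_c(r)-C$ in $B_{\sqrt\e}(X)$. Hence $a^2L/a_c(r)\leq2E+C\leq CN$ by (\ref{force}). If $c_1$ is small, this gives $a\leq a_c(r)/2$. Since $f\geq0$, it then follows from (\ref{local}) that
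\[
a_X(\e)\leq a_X(s)\leq C(\tau_X(s)+sN)\qquad\text{for }\e\leq s\leq\sqrt\e .
\]
Integrating with respect to $ds/s$ and using (\ref{tau}), we obtain $a_X(\e)\leq C/L$. The same bound holds outside $\Omega$, where $u$ is bounded. Thus $f\leq C/L$ in $\{r\geq\rho\}$.

A second application of (\ref{local}) now gives
\[
\big(a_X(s)-a_c(r)\big)_+\leq C\big(L^{-1}+\tau_X(s)+sN\big),\qquad X\in\Omega,\ \e\leq s\leq\rho/4 .
\]
With $s_0=\rho/(4N)$, the inner integral in (\ref{ent}) is therefore bounded by a constant. Since $E\leq CN$, we conclude that $G\leq C\log(2N)$.
\end{proof}

The second bound applies when $G$ is of order $L$, and it has the sharp constant.

\begin{proposition}\label{Psharp}
Let $\gamma\in(0,1)$, and let $\e$ be small, depending also on $\gamma$. If $u\in\mathcal A$, $M\geq1$ and $g=G/(2ML)\geq\gamma$, then
\[
\sqrt{M\D}\geq(1-\gamma)\,32\pi^2(1+g)^2L .
\]
\end{proposition}

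\begin{proof}
By (\ref{EG}), $g\leq C$. We may therefore assume $N\leq CL$. In this proof $o(1)$ refers to $\e\to0$ and is uniform in $u$.

\emph{Step 1. There is a supercritical disc.} By (\ref{ent2}) there is $Z=(r_Z,z_Z)\in\Omega$ with
\[
a_Z(L^{-2})\geq(1+g-o(1))\,\bar a,\qquad\bar a=a_c(r_Z).
\]
In particular $r_Z\leq C$. Also $r_Z\geq3\rho-o(1)$, because $u$ is bounded in $\{r\leq3\rho\}$. By (\ref{tau}) there is $s_1\in[L^{-2},L^{-3/2}]$ with $\tau_Z(s_1)\leq2M/\log L$. Let $B=B_{s_1}(Z)$ and $a=m(B)$. Then $a\geq(1+g-o(1))\bar a$, and (\ref{local}) gives
\begin{equation}
\int_Bf\,dm=4a\Big(\frac a{\bar a}-1\Big)+o(1).\label{fB}
\end{equation}

\emph{Step 2. Almost all of its mass lies at the scale $\e^{1-o(1)}$.} Let $n$ be the integer part of $\sqrt L$, and put
\[
s_2=2^n\e,\qquad a^*=\sup_{Y\in B}a_Y(s_2).
\]
We claim that $a^*\geq a-o(1)$. By (\ref{tau}), for each $Y\in B$ we can choose $s_Y\in\{2\e,4\e,\dots,2^n\e\}$ with $\tau_Y(s_Y)\leq2M/n$. Applying (\ref{local}) at $Y$ we get
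\begin{equation}
\int_{B_{s_Y}(Y)}f\,dm\leq4\Big(\frac{a^*}{\bar a}-1\Big)_+a_Y(s_Y)+\frac Cn .\label{fY}
\end{equation}

Call $Y\in B$ heavy if $a_Y(\e)\geq n^{-1/2}$. At the other points of $B$ we have $f\leq Cn^{-1/2}$. We select heavy points $Y_1,Y_2,\dots$ successively. At each step we take a point with the largest $s_Y$ among the heavy points not lying in any of the discs $B_{2s_{Y_i}}(Y_i)$ already chosen. The discs $B_{s_{Y_i}}(Y_i)$ are disjoint, and each has mass at least $n^{-1/2}$. So the process stops after at most $M\sqrt n$ steps, and the doubled discs then cover all heavy points.

By (\ref{tau}), the annuli between these discs and their doubles have total mass $O(n^{-1/2})$. The discs themselves lie in $B_{2s_1}(Z)$, whose mass is $a+o(1)$. Summing (\ref{fY}) over the selected points we obtain
\[
\int_Bf\,dm\leq4a\Big(\frac{a^*}{\bar a}-1\Big)_++o(1).
\]
Since $a/\bar a-1\geq\gamma/2$, comparison with (\ref{fB}) proves the claim.

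\emph{Step 3. Conclusion.} Choose $Y\in B$ with $a_Y(s_2)\geq a-o(1)$. By (\ref{pot}), $v\geq(1-o(1))\,4aL/\bar a$ in $B_{s_2}(Y)\subset\Omega$. Then (\ref{force}) gives
\[
\sqrt{M\D}\geq(1-o(1))\frac{2a^2}{\bar a\,r_Z}L=(1-o(1))\,32\pi^2\Big(\frac a{\bar a}\Big)^2L,
\]
and $a/\bar a\geq1+g-o(1)$.
\end{proof}

\section{Instantaneous collapse of rings.}

We now consider axially symmetric data such that
\begin{equation}
M\leq M_1,\qquad\operatorname{supp}u_0\subset\{r\geq1/2,\ |x|\leq2\},\qquad F(u_0)\leq-K,\label{data}
\end{equation}
with $K$ large. Smooth data of this kind exist for every mass $M>16\pi^2$ and every $K$. Indeed, let $U\in C_c^\infty(\R^2)$ be a probability density and
\[
2\pi r\,u_0=M\delta^{-2}U\Big(\frac{r-1}\delta,\frac z\delta\Big).
\]
By (\ref{Wav}), as $\delta\to0$,
\begin{equation}
F(u_0)=-2M\Big(\frac M{16\pi^2}-1\Big)\log\frac1\delta+O(1).\label{thin}
\end{equation}

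We write $G(t)=-F_\e(u^\e(t))$, so that $G'=\D$ by (\ref{energy}). Since $\partial_tu+\nabla\cdot(u\nabla(v-\log u))=0$, for every function $\phi$ with Lipschitz constant one the Cauchy-Schwarz inequality gives
\begin{equation}
\Big|\frac d{dt}\Big(\int\phi^2u^\e\Big)^{1/2}\Big|\leq\sqrt\D.\label{speed}
\end{equation}
Let $\bar t$ be the first time at which $m_t(\{r\leq5\rho\})=m_0$, with $m_0$ as in Lemma \ref{Lreg}. We put $\bar t=\infty$ if there is no such time. From now on constants depend only on $\rho$, $M_1$ and $\zeta$.

\begin{lemma}\label{Lstop}
There are $K_1$ and $K_3$ with the following property. If (\ref{data}) holds with $K\geq K_3$ and $\e$ is small, then $\bar t<\infty$ and $u^\e(t)\in\mathcal A$ for $0<t\leq\bar t$. Moreover, for $0\leq t_1\leq t_2\leq\bar t$,
\begin{equation}
t_2-t_1\leq C\Big(e^{-cG(t_1)}+\frac1L\Big),\qquad\int_{t_1}^{t_2}\sqrt\D\,dt\leq C\Big(e^{-cG(t_1)}+\frac{G(t_2)}L\Big).\label{time}
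\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lreg} with $\sigma=\rho$ and initial time $-1$. It gives $C_1\geq1$ such that $u\leq C_1$ in $\{3\rho\leq r\leq4\rho\}$ for $t\leq\bar t$. In the cylinder $\{r<3\rho\}$ the initial value vanishes, and
\[
\partial_tu=\Delta u-\nabla v\cdot\nabla u+(\zeta_\e*u)\,u .
\]
Let $y(t)=\max\{C_1,\sup_{r\leq3\rho}u(\cdot,t)\}$. Then $\zeta_\e*u\leq y$ in the cylinder, and the maximum principle gives $y(t)\leq C_1\exp\int_0^ty$. Hence $y\leq2C_1$ up to the time $t^*=\min\{\bar t,1/(2C_1)\}$. Together with (\ref{virial}), this shows that $u^\e(t)\in\mathcal A$ for $0<t\leq t^*$, with $K_1=\max\{2C_1,10M_1\}$.

Since $F_\e(u_0)\to F(u_0)$, we have $G(t)\geq K/2\geq K_2$ for small $\e$, if $K_3\geq2K_2$. Proposition \ref{Pexp} gives, a.e.\ in $(0,t^*)$,
\[
1\leq C(e^{-2cG}+L^{-2})\,G',\qquad\sqrt\D\leq C(e^{-cG}+L^{-1})\,G'.
\]
Integrating and using $G\leq CL$, we obtain (\ref{time}) for $t_2\leq t^*$. In particular $t^*\leq C(e^{-cK/2}+1/L)$. If $K_3$ is large and $\e$ is small, this is less than $1/(2C_1)$. Therefore $t^*=\bar t$.
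\end{proof}

\begin{theorem}\label{Tjump}
Let $d=3$. For every $M_1$ there is $K$ such that every measure valued solution with axially symmetric data satisfying (\ref{data}) is discontinuous at some positive time. For these solutions the measure $\mathcal R$ in (\ref{weak}) is not zero.
\end{theorem}

\begin{proof}
Take $\rho=1/20$. Let $t_-$ be the first time in $[0,\bar t\,]$ at which $G=\sqrt L$, or $t_-=\bar t$ if there is none. Apply (\ref{speed}) to $\phi=(1/2-r)_+$, which vanishes on the support of $u_0$. By (\ref{time}),
\[
m_{t_-}(\{r\leq3/8\})\leq C\big(e^{-cK/2}+L^{-1/2}\big)^2\leq m_0/2
\]
for $K$ large and $\e$ small. Hence $t_-<\bar t$ and $G(t_-)=\sqrt L$. Then (\ref{time}) shows that $\bar t-t_-\to0$, and that $\bar t$ is bounded. Along a further subsequence both times converge to some $T_*$.

On the other hand, $m_{\bar t}(\{r\leq1/4\})=m_0$. Use (\ref{change}) with a cutoff equal to one for $r\leq1/4$ and to zero for $r\geq3/8$. It gives $\Lambda^\e([t_-,\bar t\,])\geq c>0$. Therefore $T_*\in J$, and $\mu$ is discontinuous at $T_*$ by Proposition \ref{Plimit}.

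If $\mathcal R$ were zero, (\ref{weak}) and (\ref{Ebound}) would make $t\mapsto\int\phi\,d\mu_t$ absolutely continuous for every $\phi\in C_c^\infty(\R^3)$.
\end{proof}

When the mass is close to $16\pi^2$ we can follow the ring through the jump. Let $\mathcal C=\{r=1,\ z=0\}$.

\begin{theorem}\label{Tring}
Let $d=3$. For every $\eta\in(0,1)$ there is $\gamma>0$ with the following property. Suppose that $u_0$ is axially symmetric and
\begin{equation}
\operatorname{supp}u_0\subset\{\operatorname{dist}(x,\mathcal C)\leq\gamma\},\qquad|M-16\pi^2|\leq\gamma,\qquad F(u_0)\leq-1/\gamma.\label{ringdata}
\end{equation}
Then for every measure valued solution there is $T_*\in(0,\eta)$ such that
\begin{equation}
\int\operatorname{dist}(x,\mathcal C)^2d\mu_t\leq\eta\quad\text{for }0\leq t<T_*,\qquad\int|x|^2d\mu_{T_*}\leq\eta.\label{ring}
\end{equation}
Moreover, $\mu_t$ has an atom of mass at least $M-\eta$ for every $t\geq T_*+\eta$.
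\end{theorem}

By (\ref{thin}), conditions (\ref{ringdata}) hold for all sufficiently thin smooth rings with mass in $(16\pi^2,16\pi^2+\gamma]$.

\medskip
\begin{proof}
Let $M_1=32\pi^2$. Choose $\rho\leq1/20$ so small that $I_*=M_1(11\rho)^2$ satisfies
\[
I_*\leq\eta,\qquad2(24\pi)^{2/3}I_*^{1/3}\leq\eta .
\]
Then choose an integer $n$ so large that $\delta=(1-10\rho)/n$ satisfies
\begin{equation}
2\delta\leq5\rho^{3/2},\qquad M_1\Big(\frac{2\delta}{5\rho}\Big)^2<m_0.\label{step}
\end{equation}
These parameters are now fixed. We write $o(1)$ for quantities whose absolute value has an upper limit, as $\e\to0$, that tends to zero with $\gamma$, uniformly in $u_0$. Lemma \ref{Lstop} applies for small $\gamma$. Define
\[
g(t)=\frac{G(t)}{2ML},\qquad R(t)=\frac1{1+g(t)},\qquad\Theta_P(t)=\Big(\frac1M\int|X-P|^2dm_t\Big)^{1/2}.
\]
The function $R$ is continuous and nonincreasing, and $R(0)\to1$ as $\e\to0$. We will see that it is the radius of the ring.

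\emph{Step 1. The distance travelled.} By (\ref{speed}), $|\Theta_P'|\leq\sqrt{\D/M}$. By (\ref{time}), the integral of $\sqrt\D$ over the times $t\leq\bar t$ with $g(t)\leq\gamma$ is $o(1)$. At almost all other times $t\leq\bar t$, Proposition \ref{Psharp} gives
\[
\sqrt{\D/M}=\frac{2ML\,g'}{\sqrt{M\D}}\leq\frac M{16\pi^2(1-\gamma)}\,\frac{g'}{(1+g)^2}=-(1+o(1))\,R'.
\]
Therefore, for every $P$,
\begin{equation}
|\Theta_P(t'')-\Theta_P(t')|\leq R(t')-R(t'')+o(1),\qquad0\leq t'\leq t''\leq\bar t.\label{length}
\end{equation}

\emph{Step 2. The ring keeps its mass.} Let $R_j=1-j\delta$ and $P_j=(R_j,0)$. We show by induction that there are times $0=t_0<t_1<\dots<t_n<\bar t$ with $R(t_j)=R_j$ for $j\geq1$, and
\begin{equation}
\Theta_{P_j}(t_j)=o(1).\label{ind}
\end{equation}
For $j=0$, (\ref{ind}) follows from (\ref{ringdata}). Suppose that $t_j$ has been found and $j<n$. As long as $t_j\leq t\leq\bar t$ and $R(t)\geq R_{j+1}$, inequality (\ref{length}) gives
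\begin{equation}
\Theta_{P_j}(t)\leq\delta+o(1).\label{near}
\end{equation}
The set $\{r\leq5\rho\}$ is at distance at least $5\rho$ from $P_j$. By (\ref{step}) and Chebyshev's inequality, its mass at such times is less than $m_0$, so $t\neq\bar t$. Since $\bar t$ is finite, there is $t_{j+1}\in(t_j,\bar t\,)$ with $R(t_{j+1})=R_{j+1}$.

Apply (\ref{ent2}) at the time $t_{j+1}$, when $1+g=1/R_{j+1}$ and $g\geq\delta$. We find $Z=(r_Z,z_Z)\in\Omega$ such that the fraction $\beta=a_Z(L^{-2})/M\leq1$ satisfies
\begin{equation}
2\rho\leq r_Z\leq\beta R_{j+1}+o(1).\label{rZ}
\end{equation}
In particular $\beta\geq\rho$. On the other hand, (\ref{near}) gives
\begin{equation}
\sqrt\beta\,|Z-P_j|\leq\delta+o(1).\label{ZP}
\end{equation}
Consider the function $\varphi(\beta)=\sqrt\beta\,(R_j-\beta R_{j+1})$. Combining (\ref{rZ}) and (\ref{ZP}), we get $\varphi(\beta)\leq\delta+o(1)$. Now $\varphi$ is concave on $[0,1]$, $\varphi(1)=\delta$, and $\varphi(\rho)\geq5\rho^{3/2}\geq2\delta$. Hence $\varphi(\beta)\geq\delta+\delta(1-\beta)$ for $\rho\leq\beta\leq1$. It follows that $\beta=1-o(1)$. Then (\ref{rZ}) and (\ref{ZP}) give $Z=P_{j+1}+o(1)$.

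The disc $B_{L^{-2}}(Z)$ thus contributes $\delta^2-o(1)$ to $\Theta_{P_j}(t_{j+1})^2$. By (\ref{near}), its complement contributes $o(1)$. The complement also has mass $o(1)$. Therefore $\Theta_{P_{j+1}}(t_{j+1})=o(1)$, which completes the induction.

\emph{Step 3. Conclusion.} Let $t_-<t_1$ be the time at which $g=\gamma$. By (\ref{length}), $\Theta_{P_0}(t)=o(1)$ uniformly for $t\leq t_-$. By (\ref{time}), $\bar t=o(1)$. Fix $\gamma$ small. Since $R_n=10\rho$, for all small $\e$ we then have $\bar t\leq\eta/2$ and
\[
\int\operatorname{dist}(x,\mathcal C)^2u^\e(t)\leq\eta\quad\text{for }t\leq t_-,\qquad\int|x|^2u^\e(t_n)\leq I_*.
\]
Since $G(t_-)=2M\gamma L$, (\ref{time}) also shows that $t_n-t_-\to0$ as $\e\to0$. Along a further subsequence both times converge to some $T_*\leq\eta/2$.

The first inequality in (\ref{ring}) follows for $t\notin J$, and then for all $t<T_*$ by right continuity. By (\ref{virial}),
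\[
\int|x|^2d\mu_t\leq I_*+6M(t-T_*)\qquad\text{for }t>T_*,\ t\notin J.
\]
Letting $t\downarrow T_*$ gives $\int|x|^2d\mu_{T_*}\leq I_*\leq\eta$. In particular $T_*>0$, because $\int|x|^2u_0>1$.

Finally, apply Theorem \ref{Tdirac} with $t_0=T_*$. For $t\geq T_*+\eta$ we have $\kappa\leq2$, and $d\omega=12\pi$. By the choice of $I_*$, the right-hand side of (\ref{atom}) is at least $M-\eta$.
\end{proof}

\begin{remark}
For the regularized solutions the passage from the circle to its centre takes a time $O(1/\log(1/\e))$. We have $T_{\max}\leq T_*$ by Lemma \ref{Lbasic}. We have not proved that these two times coincide.
\end{remark}

\end{document}
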